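\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\DeclareMathOperator{\obg}{obg}
\newcommand{\cs}{\mathbin{\#}}

\title{The open book genus of a connected sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We study how the open book genus of a closed 3-manifold behaves under connected sum. The paper has two parts. In the first, we disprove Ozbagci's conjecture that this invariant is additive: almost every lens space has open book genus three, while a sum of two lens spaces has open book genus at most four. More generally, the open book genus of a connected sum exceeds its Heegaard genus by at most twice the largest Heegaard genus \(w\) of a summand. The method is to trade pairs of handles for surgeries along curves on pages. In the second part, we show that the excess is at least \(w\) when a summand of genus \(w\) is sufficiently complicated. Here the main tool is the uniqueness theorem for Haken spheres of Freedman--Scharlemann.
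\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Every closed oriented 3-manifold has an open book decomposition \cite{Alexander}. Two opposite pages of an open book with page \(F\) form a Heegaard surface of genus \(b_1(F)\). The least value of \(b_1(F)\) over all open books of \(M\) is the \emph{open book genus} \(\obg(M)\). Rubinstein \cite{Rubinstein} compared it with the Heegaard genus \(g(M)\), which it bounds from above.

Heegaard genus is additive under connected sum, by Haken's lemma \cite{Haken}. Taking boundary connected sums of pages shows that open book genus is subadditive. In 2010, Ozbagci \cite{Ozbagci} conjectured that nothing is ever saved.

\begin{conjecture}[Ozbagci]\label{conj}
For all closed oriented 3-manifolds \(M\) and \(N\),
\[\obg(M\cs N)=\obg(M)+\obg(N).\]
\end{conjecture}

When the page is a disk or an annulus, the manifold is \(S^3\), \(S^1\times S^2\) or \(\pm L(p,1)\), and there is nothing to prove. The next case, where the page is a pair of pants or a once-punctured torus, was settled in \cite{Cengiz}.

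\begin{theorem}[Cengiz]\label{thm:cengiz}
Conjecture \ref{conj} holds whenever \(\obg(M\cs N)=2\).
\end{theorem}

There is further evidence. Ghiggini--Lisca \cite{GhigginiLisca} showed that if \(b_1(F)\) equals the number of \(S^1\times S^2\) summands of the manifold, then the monodromy is trivial. The analogous statement for links, that braid index minus one is additive, is a theorem of Birman--Menasco \cite{BirmanMenasco}. Versions of the problem in which a contact structure is fixed are studied in \cite{Ozbagci,Vertesi,OrbegozoStenhede}. We place no condition on the contact structure.

The paper has two parts. In Part 1, we show that Conjecture \ref{conj} is false, already for two prime summands.

\begin{theorem}\label{thm:counter}
{\normalfont(Proof in Section \ref{sec:counter})} The lens space \(L=L(16,7)\) satisfies
\[\obg(L)=3\qquad\text{and}\qquad \obg(L\cs L)\leq 4.\]
In fact \(\obg(L\cs L')\leq 4\) for any two lens spaces, while the proportion of \(q\in(\mathbb{Z}/p)^\times\) with \(\obg(L(p,q))=3\) tends to \(1\) as \(p\to\infty\).
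\end{theorem}

The saving comes from the following bound, in which only the largest summand contributes to the gap between the two genera.

\begin{theorem}\label{thm:upper}
{\normalfont(Proof in Section \ref{sec:handles})} Let \(M=M_1\cs\cdots\cs M_n\), and set
\[G=\sum_{i=1}^n g(M_i),\qquad w=\max_i g(M_i).\]
Then \(M\) has an open book whose page has genus \(w\) and \(G+1\) boundary components. In particular,
\[G\leq \obg(M)\leq G+2w.\]
\end{theorem}

This gives the best possible linear replacement for the conjecture. It also shows that every manifold whose two genera differ takes part in a counterexample.

\begin{corollary}\label{cor:main}
{\normalfont(Proof in Section \ref{sec:counter})}
\begin{enumerate}[label={\normalfont(\roman*)}]
\item One always has \(\obg(M_1\cs\cdots\cs M_n)\geq \frac13\sum_i\obg(M_i)\), and \(\frac13\) cannot be replaced by a larger constant.
\item For every \(M\) there is a connected sum \(N\) of at most \(2g(M)+1\) copies of \(M\) with \(\obg(M\cs N)\leq g(M)+\obg(N)\).
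\end{enumerate}
\end{corollary}

To prove Theorem \ref{thm:upper}, we attach the handles of the summands one summand at a time, so that the level surfaces have small genus. A single punctured level surface then serves as the page for all the summands, and each pair of handles costs one extra band. The extra band comes from a device of Harer \cite{Harer}, also used by Etnyre--Fuller \cite{EtnyreFuller}, for changing the framing of a curve on a page by sliding it over a Hopf band. Attaching 1- and 2-handles alternately is the point of view of Scharlemann--Thompson \cite{ScharlemannThompson}. The lower bound in Theorem \ref{thm:counter} rests on Baker's classification of genus one fibered knots in lens spaces \cite{Baker}, which extends work of Morimoto \cite{Morimoto}.

In Part 2, we show that the term \(2w\) in Theorem \ref{thm:upper} has the right order, however many summands there are. The first result treats \(w=1\).

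\begin{theorem}\label{thm:lens}
{\normalfont(Proof in Section \ref{sec:lens})} Let \(M=L(p_1,q_1)\cs\cdots\cs L(p_n,q_n)\). If \(q_i\equiv\pm1 \pmod{p_i}\) for every \(i\), then \(\obg(M)=n\). Otherwise \(\obg(M)\) is \(n+1\) or \(n+2\).
\end{theorem}

\begin{theorem}\label{thm:lower}
{\normalfont(Proof in Section \ref{sec:flip})} In the setting of Theorem \ref{thm:upper}, suppose that \(w\geq2\) and that some \(M_i\) has a genus \(w\) Heegaard splitting of Hempel distance greater than \(4w\). Then
\[G+w\leq\obg(M)\leq G+2w.\]
\end{theorem}

It follows that additivity also fails for sums of three hyperbolic manifolds, by an arbitrarily large amount; see Corollary \ref{cor:hyperbolic}. We do not determine the exact value within these ranges. In particular, we do not know whether the sum \(L\cs L\) in Theorem \ref{thm:counter} has open book genus three or four.

\subsection*{Conventions}
All 3-manifolds are closed, connected and oriented unless they are visibly pieces of one. Pages are connected and have non-empty boundary. A lens space is \(L(p,q)\) with \(p\geq 2\). Neither genus depends on the orientation. By Haken's lemma we mean the statement that every Heegaard splitting is a connected sum of splittings of the prime summands.

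\part{Small open books on connected sums}

\section{Surgery along curves on pages}\label{sec:surgery}
In this section we collect the two facts about surgery that the construction needs. A curve on a surface in a 3-manifold inherits a framing from the surface. We call Dehn surgery with this framing \emph{surface surgery}, or \emph{page surgery} when the surface is a page.

Let \(c\) be a union of disjoint simple closed curves in the interior of a compact oriented surface \(\Sigma\). Write \(C(\Sigma,c)\) for \(\Sigma\times[0,1]\) with 2-handles attached along \(c\times\{1\}\). Its upper boundary \(\Sigma_c\) is obtained by cutting \(\Sigma\) along \(c\) and filling in two disks for each curve. The following description is standard.

\begin{lemma}\label{lem:product}
Surface surgery along \(c\times\{\frac12\}\subset\Sigma\times[0,1]\) yields the union of two copies of \(C(\Sigma,c)\), glued by the identity of \(\Sigma_c\).
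\end{lemma}

\begin{proof}
The surface \(\Sigma\times\{\frac12\}\) meets the boundary of a tubular neighborhood of each curve in two circles. After surgery, these circles bound meridian disks of the new solid torus. The disks cut the solid torus into two 2-handles. One is attached to the lower half of the product along the curve, and the other to the upper half.
\end{proof}

Call a link in an open book \emph{level} if its components lie in the interiors of pairwise distinct pages.

\begin{proposition}\label{prop:band}
Let \(Y\) have an open book whose page has genus \(h\) and \(b\) boundary components, and let \(K_1\cup\cdots\cup K_k\) be a level link. The result of page surgery along this link has an open book whose page has genus \(h\) and \(b+k\) boundary components.
\end{proposition}

\begin{proof}
By induction, it is enough to perform the surgery along \(K_1\) at the cost of one boundary component, keeping the other components level with unchanged page framings.

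Let \(F\) be the page containing \(K_1\). Choose a small ball \(B\) about a point of the binding which misses the link and meets every page in a half-disk. By a finger move within \(F\), arrange that \(K_1\cap B\) is a single arc, parallel in the half-disk to the arc \(F\cap\partial B\). This move does not meet the other components, since they lie on other pages.

The sphere \(S^3\) has two open books whose page is an annulus, given by the two Hopf bands. In each the core of the annulus is an unknot, and the page framings of the two cores are \(+1\) and \(-1\). Let \(A\) be the Hopf band with framing \(+1\). Replace \(B\) by the complement of a similar ball in the open book of \(A\). This is the usual connected sum of open books \cite{Stallings}. It gives a new open book on \(Y\cs S^3=Y\) which agrees with the old one outside \(B\). The new page \(F'\) is the boundary connected sum of \(F\) and \(A\), so it has genus \(h\) and \(b+1\) boundary components.

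Let \(K_1'\subset F'\) be obtained from \(K_1\) by replacing \(K_1\cap B\) with an arc that runs once around \(A\). Closing up this arc along \(F\cap\partial B\) gives a curve isotopic to the core of \(A\). Hence \(K_1'\) is the connected sum of \(K_1\) with a \((+1)\)-framed unknot inside \(B\). There is therefore an isotopy supported in \(B\) that takes \(K_1\) to \(K_1'\). It takes the old page framing of \(K_1\) to the framing of \(K_1'\) that is one less than its page framing.

Surgery along a curve on a page, with framing one less than the page framing, produces an open book with the same page. The monodromy changes by a Dehn twist along the curve \cite{Lickorish}, and the fibration is unchanged outside a tubular neighborhood of the curve. Applying this to \(K_1'\) gives the required open book with page \(F'\). Nothing has changed near \(K_2,\ldots,K_k\).
\end{proof}

\section{Open books from handle decompositions}\label{sec:handles}
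We deduce Theorem \ref{thm:upper} from a statement that makes no reference to connected sums.

\begin{definition}
Let \(1\leq w\leq G\). A handle decomposition of a 3-manifold has \textbf{type} \((G,w)\) if the following hold.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item It begins with a \(0\)-handle and ends with a \(3\)-handle. In between, \(G\) one-handles and \(G\) two-handles are attached one at a time, in any order.
\item At every stage before the \(3\)-handle is attached, the boundary is connected and has genus at most \(w\).
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:handles}
If \(M\) has a handle decomposition of type \((G,w)\), then \(M\) has an open book whose page has genus \(w\) and \(G+1\) boundary components.
\end{theorem}

The plan is to exhibit \(M\) as page surgery along a level link with \(G\) components, in an open book whose page has genus \(w\) and connected boundary.

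\begin{proof}
There are three stages.

\subsection*{Stage 1}
We put the handles in a standard order. Since the boundary stays connected, each 1-handle raises its genus by one and each 2-handle lowers it by one.

Suppose that a 2-handle is attached to a boundary of genus \(h<w\) and is followed immediately by a 1-handle. Isotope the feet of the 1-handle off the 2-handle, and attach the two in the opposite order. The only boundary that changes is the one between them, which is now connected of genus \(h+1\leq w\). So the type is preserved. Each such exchange moves a 1-handle earlier, and thus only finitely many are possible.

When no exchange remains, every 2-handle that is followed by a 1-handle is attached to a boundary of genus \(w\). The sequence of indices is then
\[\underbrace{1,\ldots,1}_{w},\ \underbrace{2,1,\ \ldots,\ 2,1}_{k\text{ pairs}},\ \underbrace{2,\ldots,2}_{w},\qquad k=G-w.\]
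(If no 2-handle precedes a 1-handle, then \(G\leq w\), so \(G=w\) and \(k=0\).)

\subsection*{Stage 2}
We replace each of the \(k\) pairs by a surgery. The \(0\)-handle and the first \(w\) one-handles form a handlebody \(H_0\). Let \(S\) be its boundary. The next 2-handle is attached along a curve \(c_1\subset S\), and leaves two disks on the connected surface \(S_{c_1}\). Any two ordered pairs of disjoint disks in a connected surface are isotopic, so we may take these disks to be the feet of the following 1-handle.

As \(M\) is oriented, the cobordism given by this 1-handle is now an upside-down copy of \(C(S,c_1)\). By Lemma \ref{lem:product}, the pair of handles forms the result of surface surgery along \(c_1\) in a product \(S\times I\). In particular, the new boundary is identified with \(S\), and we can repeat the argument for the next pair.

The last \(w\) two-handles and the 3-handle form a handlebody \(H_1\). We conclude that \(M\) is obtained from
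\[M_0=H_0\cup(S\times[0,1])\cup H_1\]
by surface surgery along curves \(c_j\times\{t_j\}\), where \(0<t_1<\cdots<t_k<1\).

\subsection*{Stage 3}
We express \(M_0\) as a page surgery. Let \(\alpha,\beta\subset S\) be the boundaries of complete systems of \(w\) meridian disks for \(H_0\) and \(H_1\), respectively. Let \(F\) be the complement in \(S\) of a small open disk \(D\) that misses \(\alpha\), \(\beta\) and all the \(c_j\). Define \(X\) by attaching 2-handles to \(F\times[0,1]\) along \(\alpha\times\{0\}\) and \(\beta\times\{1\}\). The complement of \(X\) in \(M_0\) consists of a ball in \(H_0\) and a ball in \(H_1\), joined by the tube \(D\times[0,1]\). Thus \(M_0\) is the union of \(X\) and a ball.

Cutting \(F\) along either \(\alpha\) or \(\beta\) gives a connected planar surface. By the change of coordinates principle \cite[Section 1.3]{primer}, there is an orientation-preserving diffeomorphism \(\varphi\) of \(F\), equal to the identity near \(\partial F\), with \(\varphi(\beta)=\alpha\). Let \(Y\) be the open book with page \(F\) and monodromy \(\varphi\). We write it as
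\[Y=\big(F\times[0,2]\,/\,(x,2)\sim(\varphi(x),0)\big)\cup U,\]
where \(U\) is a solid torus neighborhood of the binding. Each circle \(\partial F\times\{t\}\) meets a meridian of \(U\) once.

Let \(Y'\) be the result of page surgery along \(\beta\times\{\frac32\}\). By Lemma \ref{lem:product}, the surgery turns \(F\times[1,2]\) into the union of three pieces:
\begin{itemize}
\item 2-handles attached along \(\beta\times\{1\}\),
\item 2-handles attached along \(\beta\times\{2\}=\alpha\times\{0\}\),
\item a product \(F_\beta\times I\) between them.
\end{itemize}
The first two pieces, together with \(F\times[0,1]\), form \(X\). The surface \(F_\beta\) is a disk, so the third piece is a 2-handle attached to \(U\) along a longitude. Its union with \(U\) is a ball. Hence \(Y'\) is also the union of \(X\) and a ball, and the identity of \(X\) extends to a diffeomorphism \(Y'\cong M_0\).

The curves \(c_j\times\{t_j\}\) lie in \(X\), and their surface framings are their page framings in \(Y\). Therefore \(M\) is obtained from \(Y\) by page surgery along
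\[\big(\beta\times\{\tfrac32\}\big)\cup\bigcup_{j=1}^k\big(c_j\times\{t_j\}\big).\]
Pushing the components of \(\beta\) onto distinct nearby pages makes this a level link with \(w+k=G\) components. Proposition \ref{prop:band} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem {\normalfont\ref{thm:upper}}]
If \(w=0\), then \(M=S^3\) and we take the page to be a disk. Otherwise, choose a minimal genus Heegaard splitting of each \(M_i\). Start with a \(0\)-handle, and attach the 1-handles and then the 2-handles of \(M_1\). The result is \(M_1\) minus a ball. Its boundary sphere can take the place of the boundary of the \(0\)-handle of \(M_2\). Attach the 1-handles and then the 2-handles of \(M_2\) to it, and continue in this way, ending with one 3-handle.

This is a handle decomposition of \(M\) of type \((G,w)\), so Theorem \ref{thm:handles} gives the open book. Its page has first Betti number \(2w+G\). Finally, \(\obg(M)\geq g(M)=G\) by Haken's lemma.
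\end{proof}

\section{Counterexamples to additivity}\label{sec:counter}
We now compute the open book genus of every lens space. Once-punctured torus pages are handled by the following part of the main result of \cite{Baker}.

\begin{theorem}[Baker]\label{thm:baker}
A lens space of order \(p\) has an open book whose page is a once-punctured torus if and only if, disregarding orientation, it is homeomorphic to \(L(p,1)\) or to some \(L(p,2s+1)\) with
\begin{enumerate}[label={\normalfont(\roman*)}]
\item \(p=2rs+r+s\) for integers \(r,s>1\), or
\item \(p=2rs+r+s+1\) for integers \(r,s>0\).
\end{enumerate}
\end{theorem}

Let \(\Delta_p\subset(\mathbb{Z}/p)^\times\) be the set of residues of all positive and negative divisors of the four numbers
\[p-1,\qquad p+1,\qquad 2p-1,\qquad 2p+1.\]
Each of these numbers is \(\pm1\) modulo \(p\). Passing to the complementary divisor therefore shows that \(\Delta_p\) is closed under \(q\mapsto\pm q^{\pm1}\). So whether \(q\) lies in \(\Delta_p\) depends only on the homeomorphism type of \(L(p,q)\).

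\begin{proposition}\label{prop:lensgenus}
The open book genus of \(L(p,q)\) is \(1\) if \(q\equiv\pm1\pmod p\), is \(2\) if \(q\in\Delta_p\setminus\{\pm1\}\), and is \(3\) otherwise.
\end{proposition}

\begin{proof}
The lens spaces with annular pages are the \(L(p,\pm1)\), and Theorem \ref{thm:upper} with \(n=1\) gives \(\obg(L(p,q))\leq3\). It remains to show that a page with \(b_1=2\) exists exactly when \(q\in\Delta_p\).

Suppose first that the page is a pair of pants. The monodromy is a product of powers \(n_1,n_2,n_3\) of the boundary twists. Up to orientation, the manifold is surgery on a \(0\)-framed unknot and three of its meridians, with framings \(n_1,n_2,n_3\). There are three cases.
\begin{itemize}
\item If every \(\lvert n_i\rvert\geq2\), then the fundamental group surjects onto a triangle group. It is not cyclic, so the manifold is not a lens space.
\item If, say, \(n_3=0\), then the manifold is \(L(n_1,1)\cs L(n_2,1)\) up to orientation. When this is a lens space, \(q\equiv\pm1\).
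\item If, say, \(n_3=\pm1\), then blowing down twice gives a Hopf link with framings \(u=n_1+n_3\) and \(v=n_2+n_3\). Every pair of integers \(u,v\) arises. When the manifold is \(L(p,q)\), we have \(uv=1\pm p\), and \(q\) is congruent to \(\pm u\) or \(\pm v\).
\end{itemize}
Thus \(L(p,q)\) has a pair-of-pants page exactly when \(q\) is congruent to a positive or negative divisor of \(p-1\) or \(p+1\).

The two equations in Theorem \ref{thm:baker} can be rewritten as
\[(2r+1)(2s+1)=2p+1\qquad\text{and}\qquad(2r+1)(2s+1)=2p-1.\]
So a once-punctured torus page forces \(q\in\Delta_p\). Conversely, every factorization of \(2p\pm1\) into two positive factors is covered by Theorem \ref{thm:baker}, unless a factor is \(1\), or the product is \(2p+1\) and a factor is \(3\). These exceptions give \(L(p,1)\), or \(L(p,3)\) with \(3\mid p-1\). Both have pair-of-pants pages.
\end{proof}

\begin{proof}[Proof of Theorem {\normalfont\ref{thm:counter}}]
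For \(p=16\) the four numbers are \(15,17,31,33\). Their positive divisors are \(1,3,5,11,15,17,31,33\), so \(\Delta_{16}=\{\pm1,\pm3,\pm5\}\). Hence \(\obg(L(16,7))=3\).

For any two lens spaces, Theorem \ref{thm:upper} applies with \(G=2\) and \(w=1\). It gives an open book on \(L\cs L'\) whose page is a torus with three boundary components, so \(\obg(L\cs L')\leq4\).

For the last statement, the divisor bound gives \(\lvert\Delta_p\rvert=O(p^{1/3})\), whereas \((\mathbb{Z}/p)^\times\) has at least \(p^{1/2}\) elements for large \(p\).
\end{proof}

\begin{proof}[Proof of Corollary {\normalfont\ref{cor:main}}]
Applying Theorem \ref{thm:upper} to each summand separately, and then to the sum, gives
\[\sum_i\obg(M_i)\leq 3\sum_i g(M_i)\leq 3\obg(M_1\cs\cdots\cs M_n).\]
If every \(M_i\) is \(L(16,7)\), then \(\sum_i\obg(M_i)=3n\), and the sum has open book genus at most \(n+2\). Letting \(n\) grow proves (i).

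For (ii), write \(g=g(M)\), let \(N_k\) be the sum of \(k\) copies of \(M\), and set \(e_k=\obg(N_k)-kg\). By Theorem \ref{thm:upper}, each \(e_k\) is an integer between \(0\) and \(2g\). The sequence \(e_1,\ldots,e_{2g+2}\) therefore cannot be strictly increasing. Choose \(k\leq 2g+1\) with \(e_{k+1}\leq e_k\), and take \(N=N_k\).
\end{proof}

\begin{remark}
Baker's theorem is not needed merely to refute Conjecture \ref{conj}. The lens space \(L(5,2)\) has no annular open book, so its open book genus is at least \(2\). The sum of three copies has open book genus at most \(5\).
\end{remark}

\part{Lower bounds for connected sums}

\section{Proof of Theorem \ref{thm:lens}}\label{sec:lens}
Throughout this part, \((V,W)\) denotes the Heegaard splitting induced by an open book. The handlebody \(V\) is the union of the pages with angle in \([0,\pi]\), and \(W\) is the union of the pages with angle in \([\pi,2\pi]\). In this section we use the fact that both deformation retract to a common page. We compare the resulting generating sets by a determinant of Fox derivatives, as in work of Lustig--Moriah \cite{LustigMoriah}.

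\begin{proof}[Proof of Theorem {\normalfont\ref{thm:lens}}]
Theorem \ref{thm:upper} gives \(n\leq\obg(M)\leq n+2\). If every \(q_i\equiv\pm1\), then subadditivity gives \(\obg(M)=n\). Conversely, suppose that \(M\) has an open book with \(b_1(F)=n\). We must show that every \(q_i\equiv\pm1\).

Place the basepoint on a page \(F\subset V\cap W\). The inclusions of \(F\) induce an isomorphism \(\iota\colon\pi_1(W)\to\pi_1(V)\) which commutes with the maps to \(\pi_1(M)\).

By Haken's lemma, \((V,W)\) is a connected sum of genus one splittings of the \(L(p_i,q_i)\). The cores of the solid tori give free bases \(X_1,\ldots,X_n\) of \(\pi_1(V)\) and \(X_1',\ldots,X_n'\) of \(\pi_1(W)\). In terms of these,
\[\pi_1(M)=\langle X_1,\ldots,X_n\mid X_1^{p_1},\ldots,X_n^{p_n}\rangle,\]
and \(X_i'\) maps to \(X_i^{k_i}\), where \(0<k_i<p_i\) and \(k_i\equiv\pm q_i^{\pm1}\pmod{p_i}\). Hence the elements \(Z_i=\iota(X_i')\) form a basis of \(\pi_1(V)\), and \(Z_i\) equals \(X_i^{k_i}\) in \(\pi_1(M)\).

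Let \(\rho\colon\mathbb{Z}[\pi_1(V)]\to\mathbb{C}\) be the ring homomorphism sending \(X_j\) to \(\zeta_j=\exp(2\pi\sqrt{-1}/p_j)\). For \(z\in\pi_1(V)\), set \(D_j(z)=\rho(\partial z/\partial X_j)\), where \(\partial/\partial X_j\) is the Fox derivative \cite{Fox}. Then
\[D_j(zz')=D_j(z)+\rho(z)D_j(z').\]
Each relator satisfies \(\rho(X_l^{p_l})=1\). It also satisfies \(D_j(X_l^{p_l})=0\) for all \(j\), because \(1+\zeta_l+\cdots+\zeta_l^{p_l-1}=0\). It follows that \(D_j(z)\) depends only on the image of \(z\) in \(\pi_1(M)\). The matrix \((D_j(Z_i))\) is therefore diagonal, with entries \((\zeta_i^{k_i}-1)/(\zeta_i-1)\).

On the other hand, the \(Z_i\) form a basis. By the chain rule, the abelianized matrix \((\partial Z_i/\partial X_j)\) is invertible over \(\mathbb{Z}[X_1^{\pm1},\ldots,X_n^{\pm1}]\). Its determinant is thus a monomial up to sign, and \(\rho\) sends it to a number of modulus one. We obtain
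\[\prod_{i=1}^n\frac{\sin(\pi k_i/p_i)}{\sin(\pi/p_i)}=1.\]
Every factor is at least \(1\), with equality only if \(k_i\) is \(1\) or \(p_i-1\). Hence \(q_i\equiv\pm1\pmod{p_i}\) for every \(i\).
\end{proof}

\begin{remark}
Together with Proposition \ref{prop:lensgenus}, this decides Conjecture \ref{conj} for most pairs of lens spaces. It holds if \(\obg(L)+\obg(L')\leq3\), and it fails if \(\obg(L)+\obg(L')\geq5\).
\end{remark}

\section{Flipping a summand}\label{sec:flip}
In this section Heegaard splittings are ordered pairs of handlebodies. A splitting \((V,W)\) is \emph{flippable} if it is isotopic to \((W,V)\). The splitting induced by an open book is flippable: rotating the pages through the angle \(\pi\) exchanges \(V\) and \(W\). (See \cite{JohnsonRubinstein} for other uses of this rotation.) We show that flippability passes to a summand.

Let \((V,W)\) be a splitting of \(Y\) with Heegaard surface \(P\). A \emph{Haken sphere} is an essential sphere that meets \(P\) transversely in one circle. We use the following case of \cite[Theorem 1.6]{FreedmanScharlemann}.

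\begin{theorem}[Freedman--Scharlemann]\label{thm:FS}
Two Haken spheres that are isotopic in \(Y\) are related by a finite sequence of the following moves.
\begin{enumerate}[label={\normalfont(\arabic*)}]
\item An isotopy through Haken spheres.
\item A bubble move, which passes the sphere across a ball containing a standard genus one summand of \(P\).
\item Replacing the sphere by its image under an eyeglass twist.
\end{enumerate}
\end{theorem}

All we need to know about an eyeglass twist is that it is a diffeomorphism of \(Y\), isotopic to the identity, which preserves each of \(V\) and \(W\).

\begin{proposition}\label{prop:flip}
Let \(M\) be hyperbolic and let \(N\) be arbitrary. Then \(M\) has a flippable Heegaard splitting of genus \(\obg(M\cs N)-g(N)\).
\end{proposition}

\begin{proof}
Let \((V,W)\) be induced by an open book of \(Y=M\cs N\) which realizes \(\obg(Y)\), and put \(k=\obg(Y)-g(N)\). If \(N=S^3\) there is nothing to prove, so assume otherwise. By Haken's lemma, \((V,W)\) is the connected sum of a splitting of \(M\) and a splitting of \(N\). Let \(\Sigma_0\) be the summing sphere, and let \(M^\circ\subset Y\) be the punctured copy of \(M\) that it bounds.

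Let \(\Sigma\) be any Haken sphere isotopic to \(\Sigma_0\). Choose a diffeomorphism \(f\) of \(Y\), isotopic to the identity, with \(f(\Sigma)=\Sigma_0\). Cutting \((f(V),f(W))\) along \(\Sigma_0\) and capping off gives splittings of \(M\) and \(N\). The second has genus at least \(g(N)\), so the first has genus at most \(k\). Stabilize the first until it has genus \(k\), and let \(\mathcal{H}(\Sigma)\) be its isotopy class.

We check that \(\mathcal{H}(\Sigma)\) does not depend on \(f\). Two choices differ by a diffeomorphism \(f'\) which is isotopic to the identity and preserves \(\Sigma_0\). We may assume that \(f'\) fixes a basepoint on \(\Sigma_0\). It then acts on
\[\pi_1(Y)=\pi_1(M)*\pi_1(N)\]
as conjugation by some element \(\gamma\). Since \(\pi_1(M)\) is non-trivial, it is not conjugate into \(\pi_1(N)\), so \(f'\) preserves \(M^\circ\). Hence \(\gamma\) normalizes \(\pi_1(M)\). A non-trivial free factor is its own normalizer, so \(\gamma\in\pi_1(M)\). The extension of \(f'|_{M^\circ}\) to \(M\) thus induces an inner automorphism, and is homotopic to the identity because \(M\) is aspherical. By Gabai--Meyerhoff--Thurston \cite{GMT}, homotopic diffeomorphisms of a closed hyperbolic 3-manifold are isotopic. So \(\mathcal{H}(\Sigma)\) is well defined.

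Next, none of the moves in Theorem \ref{thm:FS} changes \(\mathcal{H}(\Sigma)\). A move of type (1) or (3) replaces \(\Sigma\) by \(e(\Sigma)\), where \(e\) is isotopic to the identity and preserves \(V\) and \(W\). Using \(fe^{-1}\) in place of \(f\) gives the same splitting of \(M\). A move of type (2) stabilizes or destabilizes the splitting of \(M\) once. This has no effect after we stabilize to genus \(k\), as stabilization is unique up to isotopy. Therefore \(\mathcal{H}(\Sigma)=\mathcal{H}(\Sigma_0)\) for every Haken sphere \(\Sigma\) isotopic to \(\Sigma_0\).

Finally, let \(r\) be the rotation of the pages through the angle \(\pi\). It is isotopic to the identity and exchanges \(V\) with \(W\), so \(r(\Sigma_0)\) is a Haken sphere isotopic to \(\Sigma_0\). Taking \(f=r^{-1}\) shows that \(\mathcal{H}(r(\Sigma_0))\) is \(\mathcal{H}(\Sigma_0)\) with its handlebodies exchanged. Since these two classes are equal, \(\mathcal{H}(\Sigma_0)\) is flippable.
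\end{proof}

The \emph{distance} \(d(S)\) of a Heegaard surface \(S\) is the distance in the curve complex between the sets of curves bounding disks on its two sides. In every genus at least two there are splittings of arbitrarily large distance \cite{Hempel}. If \(d(S)\geq3\), then the manifold is hyperbolic, by \cite{Hempel} and geometrization. We quote the main theorem of \cite{ScharlemannTomova} and \cite[Theorem 1]{Johnson}. The latter is a quantitative form of a result of Hass--Thompson--Thurston \cite{HTT}.

\begin{theorem}[Scharlemann--Tomova]\label{thm:ST}
Let \(S\) and \(Q\) be Heegaard surfaces of a closed irreducible 3-manifold. If \(d(S)\) is greater than twice the genus of \(Q\), then \(Q\) is isotopic to \(S\) or to a stabilization of \(S\).
\end{theorem}

\begin{theorem}[Johnson]\label{thm:J}
If \(S\) is a Heegaard surface of genus \(w\geq2\), then every flippable stabilization of \(S\), including \(S\) itself, has genus at least \(\min\{2w,\frac12d(S)\}\).
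\end{theorem}

\begin{proof}[Proof of Theorem {\normalfont\ref{thm:lower}}]
The upper bound is Theorem \ref{thm:upper}. For the lower bound, say that \(M_1\) has a Heegaard surface \(S\) of genus \(w\) with \(d(S)>4w\). Then \(M_1\) is hyperbolic, and \(g(M_1)=w\) by Theorem \ref{thm:ST}. The sum of the remaining summands has Heegaard genus \(G-w\). By Proposition \ref{prop:flip}, \(M_1\) has a flippable splitting of genus
\[k=\obg(M)-(G-w).\]
Suppose \(k<2w\). By Theorem \ref{thm:ST}, this splitting is isotopic to \(S\) or to a stabilization of \(S\), which contradicts Theorem \ref{thm:J}. Hence \(k\geq2w\), that is, \(\obg(M)\geq G+w\).
\end{proof}

\begin{corollary}\label{cor:hyperbolic}
For every \(w\geq2\), there is a hyperbolic 3-manifold \(M\) with
\[\obg(M\cs M\cs M)\leq 3\obg(M)-w.\]
There is also a manifold \(N\) with \(\obg(M\cs N)\leq\obg(M)+\obg(N)-w\).
\end{corollary}

\begin{proof}
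Take \(M\) with a genus \(w\) splitting of distance greater than \(4w\). Then \(g(M)=w\), and Theorem \ref{thm:lower} with \(n=1\) gives \(\obg(M)\geq2w\). Theorem \ref{thm:upper} gives \(\obg(M\cs M\cs M)\leq5w\), which proves the first inequality. The second follows from Corollary \ref{cor:main}(ii).
\end{proof}

Theorems \ref{thm:cengiz} and \ref{thm:counter} show that the smallest counterexample has open book genus three or four.

\begin{question}
Does Conjecture \ref{conj} hold when \(\obg(M\cs N)=3\)? Is it always true that \(\obg(M\cs N)\geq\obg(M)+g(N)\)?
\end{question}

A positive answer to the second question would imply that a sum of \(n\) lens spaces has open book genus exactly \(n+2\) as soon as one of them has open book genus three.

\appendix
\section{Lens spaces of open book genus three}
Table \ref{tab:lens} lists, up to homeomorphism, the lens spaces of order at most \(25\) whose open book genus is three, as computed from Proposition \ref{prop:lensgenus}. Any two entries, equal or not, form a counterexample to Conjecture \ref{conj}.

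\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
\(L(p,q)\) & \(p-1,\ p+1,\ 2p-1,\ 2p+1\) & \(\Delta_p\), up to sign\\ \hline
\(L(16,7)\) & \(15,17,31,33\) & \(1,3,5\)\\
\(L(19,7)\) & \(18,20,37,39\) & \(1,2,3,4,5,6,9\)\\
\(L(20,9)\) & \(19,21,39,41\) & \(1,3,7\)\\
\(L(21,8)\) & \(20,22,41,43\) & \(1,2,4,5,10\)\\
\(L(23,7)\) & \(22,24,45,47\) & \(1,2,3,4,5,6,8,9,11\)\\
\(L(24,11)\) & \(23,25,47,49\) & \(1,5,7\)\\
\(L(25,9)\) & \(24,26,49,51\) & \(1,2,3,4,6,7,8,12\)
\end{tabular}
\medskip
\caption{In each row, \(q\) does not lie in \(\Delta_p\).}
\label{tab:lens}
\end{table}

\end{document}
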